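\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{DEF}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\Hom}{\mathtt{Hom}\,}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}[1]{\langle #1\rangle}

\title[Homomorphisms between cycles and rounding]{Complexes of graph
homomorphisms between cycles: a proof by rounding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short elementary proof of the theorem of \v{C}uki\'c and
Kozlov that, for $n\neq4$, every connected component of $\Hom(C_m,C_n)$
is a single point or has the homotopy type of $S^1$. We write the points
of the complex as real sequences, move each sequence linearly to an
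arithmetic progression, and round back into the complex by one explicit
formula.

The same argument counts the components, and shows that the components
of $\Hom(C_m,L_n)$, where $L_n$ is a path, are contractible.
\end{abstract}

\maketitle

\section{Introduction}

The homomorphisms from a graph $G$ to a graph $H$ are the vertices of a
polyhedral complex $\Hom(G,H)$. These complexes grew out of Lov\'asz'
solution of Kneser's problem \cite{Lov}, and their topology gives lower
bounds for chromatic numbers. The case when $G$ is a cycle is central to
the work of Babson and Kozlov \cite{BK1,BK2}.

When both graphs are cycles, \v{C}uki\'c and Kozlov
\cite[Theorem 6.1]{CK} showed that the components are points or homotopy
circles. They classify the components combinatorially, cover each by
subcomplexes, contract these with two discrete Morse matchings, and
apply the nerve theorem. Kozlov \cite[Sections 5 and 8]{Koz} found a
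second proof. It encodes homomorphisms by lattice paths, collapses away
the widest paths repeatedly, and identifies the remaining core as a
garland of cubes. A third proof, due to Fujii, Iwamasa, Kimura, Nozaki
and Suzuki \cite{FIKNS}, applies to $\Hom(G,C_n)$ for all connected $G$.
It constructs the universal cover of a component, shows that it is
contractible, computes its deck group, and invokes the uniqueness of
Eilenberg--MacLane spaces. This strategy was extended to square-free
target graphs, using poset topology, in \cite{FKN} and \cite{Mat}.

Here we prove the theorem of \v{C}uki\'c and Kozlov,
Theorem~\ref{main} below, by writing down a homotopy equivalence with a
circle, its inverse, and both homotopies. There are no collapses,
filtrations or nerves, no fundamental group is computed, and
connectedness needs no separate argument. From topology we use only the
definitions and elementary facts about compact spaces and quotients. We
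do not recover the collapsibility statement of \cite{Koz}, or the
results on general square-free targets.

The proof rests on two lemmas. Lemma~\ref{coord} unrolls the complex
into unions of lattice cubes lying in convex sets. This description is
essentially known: our coordinates count the returning points of
\cite{CK}, and it is a version of the lattice paths of \cite{Koz} and of
the cube complexes of \cite{FIKNS}. The idea of pushing a path towards a
straight line is also present in \cite{Koz}. Lemma~\ref{round} is the
step which, to our knowledge, is new in this setting. It retracts almost
all of the convex set onto the union of cubes at once, so that the
pushing can be done linearly. It uses the classical observation that
monotone rounding preserves integer bounds on differences of
coordinates. A related retraction onto a union of lattice cubes was
built, one cell at a time, by Alpert, Bauer, Kahle, MacPherson and
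Spendlove \cite[Section 3]{ABKMS} for configurations of hard squares.

The values $n=2$ and $n=4$ are exceptional, and are settled by
inspection in Section~\ref{sec:4}. The last section treats homomorphisms
from a cycle to a path.

\section{Notation and basic definitions}

Throughout, $m,n\geq2$. The cycle $C_n$ has vertex set $\Z_n$, with $a$
adjacent to $a\pm1$; thus $C_2$ is a single edge. The path $L_n$ has
vertex set $[n]=\{1,\dots,n\}$, with consecutive integers adjacent. A
\emph{half-integer} is an element of $\Z+\frac12$.

For a graph $H$, let $\Delta_H$ be the simplex with one vertex $\vt a$
for each $a\in V(H)$. The \emph{support} of a point
$\sum_a t_a\vt a$ of $\Delta_H$ is the set $\{a\mid t_a>0\}$.

\begin{DEF}
The space $\Hom(G,H)$ consists of all families $(p_v)_{v\in V(G)}$ of
points of $\Delta_H$ such that, whenever $u$ and $v$ are adjacent in
$G$, every element of the support of $p_u$ is adjacent in $H$ to every
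element of the support of $p_v$.
\end{DEF}

This is the underlying space of the usual complex \cite{BK1,CK}, whose
open cells are obtained by prescribing all the supports. We write a
point of $\Hom(C_m,H)$ as an $m$-periodic sequence $(p_i)_{i\in\Z}$.

\section{The complexes $\Hom(C_m,C_2)$ and $\Hom(C_m,C_4)$}\label{sec:4}

\begin{prop}\label{four}
Let $n\in\{2,4\}$. For odd $m$, the complex $\Hom(C_m,C_n)$ is empty.
For even $m$, it consists of two points if $n=2$, and of two disjoint
$m$-cubes if $n=4$.
\end{prop}

\begin{proof}
The graph $C_n$ is complete bipartite, with parts of size $n/2$. So the
condition on $p$ says exactly that the supports of the $p_i$ lie
alternately in one part and in the other. This is impossible for odd
$m$. For even $m$, each of the two alternations gives a product of $m$
simplices of dimension $n/2-1$.
\end{proof}

\section{Continuous rounding}

For an integer $r$ with $0\leq r\leq m$, let $P_r$ be the set of real
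sequences $x=(x_i)_{i\in\Z}$ such that
\begin{equation}\label{P}
x_i\leq x_{i+1}\leq x_i+1\quad\text{and}\quad x_{i+m}=x_i+r
\qquad\text{for all }i.
\end{equation}
Using the coordinates $x_0,\dots,x_{m-1}$, we regard $P_r$ as a convex
subset of $\R^m$. Put
\begin{align*}
Y_r&=\{x\in P_r\mid\text{no two consecutive terms are both non-integers}\},\\
U_r&=\{x\in P_r\mid\text{no two consecutive terms are both half-integers}\},
\end{align*}
so that $Y_r\subseteq U_r$. The group $\Z$ acts on these spaces by
adding the same integer to all terms. A map commuting with this action
is called \emph{equivariant}.

\begin{lem}\label{round}
There is an equivariant retraction $\rho:U_r\to Y_r$.
\end{lem}

\begin{proof}
Let $d(s)$ be the distance from $s\in\R$ to the nearest half-integer.
For $0<\eps\leq\frac12$, let $f_\eps:\R\to\R$ round $s$ to the nearest
integer when $d(s)\geq\eps$, and rise linearly from $k$ to $k+1$ on each
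interval $[k+\frac12-\eps,\,k+\frac12+\eps]$, $k\in\Z$. Then $f_\eps(s)$
is continuous in $(\eps,s)$ and nondecreasing in $s$, we have
$f_\eps(s+1)=f_\eps(s)+1$, and $f_{1/2}$ is the identity. Set
\[
\eps(x)=\min_i\,\max\{d(x_i),d(x_{i+1})\},\qquad
\rho(x)_i=f_{\eps(x)}(x_i).
\]
By periodicity the minimum may be taken over $m$ indices, so $\eps(x)$
is continuous and positive on $U_r$. It is also unchanged by the action
of $\Z$. Hence $\rho$ is continuous and equivariant.

A nondecreasing function which commutes with adding $1$ preserves the
conditions \eqref{P}, so $\rho(x)\in P_r$. Of any two consecutive terms
of $x$, one satisfies $d\geq\eps(x)$ and is sent to an integer, so
$\rho(x)\in Y_r$. Finally, if $x\in Y_r$, then $\eps(x)=\frac12$ and
$\rho(x)=x$.
\end{proof}

For example, if $m=3$, $r=1$ and $(x_0,x_1,x_2)=(0.4,\,0.7,\,1.1)$, then
$\eps(x)=0.2$, and these three terms are rounded to $(0.25,\,1,\,1)$.

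\section{Coordinates for the points of $\Hom(C_m,C_n)$}

Let $n\notin\{2,4\}$, and put $N=n/\gcd(n,2)$. Call a pair of integers
$(r,c)$ \emph{admissible} if
\[
0\leq r\leq m,\qquad n\mid m-2r,\qquad 0\leq c<\gcd(n,2).
\]
We let an integer $k$ in position $i$ stand for the vertex $c+i-2k$ of
$C_n$, and interpolate linearly. That is, for a real sequence $x$ we set
\[
\pi_c(x)_i=(1-t)\vt{c+i-2k}+t\vt{c+i-2k-2},
\]
where $x_i=k+t$ with $k\in\Z$ and $0\leq t\leq1$. The map $\pi_c$ is
continuous, and its value does not change when $N$ is added to all terms
of $x$.

\begin{lem}\label{coord}
The maps $\pi_c$ induce a homeomorphism
\[
\coprod_{(r,c)\ \mathrm{admissible}}Y_r/N\Z\ \longrightarrow\ \Hom(C_m,C_n).
\]
\end{lem}

\begin{proof}
Cut a sequence $x\in Y_r$ into blocks at its integer terms, each such
term ending one block and starting the next. By \eqref{P}, the possible
blocks are those in the left column below, where $k\in\Z$ and $0<t<1$.
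\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{|c|c|}
\hline
\text{block of }x&\text{block of }p\\
\hline
k,\ \ k&\vt b,\ \ \vt{b+1}\\
k,\ \ k+1&\vt b,\ \ \vt{b-1}\\
k,\ \ k+t,\ \ k+1&\vt b,\ \ (1-t)\vt{b+1}+t\vt{b-1},\ \ \vt b\\
\hline
\end{array}
\]
Likewise, cut $p\in\Hom(C_m,C_n)$ at those terms which are vertices of
the simplex. Since $n\neq4$, two distinct vertices of $C_n$ have at most
one common neighbor. So if $p_i$ is not a vertex, then
$p_{i-1}=p_{i+1}=\vt b$ for some $b$, and $p_i$ has support
$\{b-1,b+1\}$. Thus the points of $\Hom(C_m,C_n)$ are exactly the
$m$-periodic sequences made of blocks from the right column.

The map $\pi_c$ turns a left block starting in position $i$ into the
right block of the same row, with $b=c+i-2k$. If $n\mid m-2r$, then
$\pi_c(x)$ is also $m$-periodic. So the map in the lemma is well
defined.

We now find all preimages of a point $p$. Choose $j$ such that $p_j$ is
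a vertex $\vt a$. Since $n\neq2$, a right block determines its row and,
in the last row, the number $t$. Hence $p$ prescribes all the increments
$x_{i+1}-x_i$ of a preimage. They are $m$-periodic and lie in $[0,1]$.
Their sum $r$ over a period is an integer, because $p$ is cut both at
$j$ and at $j+m$. It remains to choose $c$ and the integer $x_j$.
Following the blocks in both directions from position $j$, we see that
$\pi_c(x)=p$ if and only if
\[
c+j-2x_j\equiv a\pmod n.
\]
This congruence has exactly one solution with $0\leq c<\gcd(n,2)$ and
$x_j$ taken modulo $N$. For this solution, $p_{j+m}=p_j$ gives
$n\mid m-2r$, so $(r,c)$ is admissible.

Our map is therefore a continuous bijection onto a Hausdorff space. Its
domain is compact, as $Y_r/N\Z$ is the image of the compact set
$\{x\in Y_r\mid 0\leq x_0\leq N\}$. Hence it is a homeomorphism.
\end{proof}

\section{The homotopy type of $\Hom(C_m,C_n)$}

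\begin{thm}[\v{C}uki\'c and Kozlov]\label{main}
If $n\neq4$, then every connected component of $\Hom(C_m,C_n)$ is a
single point or is homotopy equivalent to $S^1$. If $n=4$, then every
component is contractible.
\end{thm}

\begin{proof}
By Proposition~\ref{four} we may assume $n\notin\{2,4\}$, and by
Lemma~\ref{coord} it suffices to examine the spaces $Y_r/N\Z$. If $r=0$
or $r=m$, then the increments of $x\in Y_r$ are all $0$ or all $1$. So
$x$ is determined by $x_0$, which must be an integer, and $Y_r/N\Z$
consists of $N$ points.

Let $0<r<m$. The arithmetic progressions $(s+ir/m)_{i\in\Z}$, $s\in\R$,
form a line $\Lambda\subseteq P_r$. Define $\lambda:Y_r\to\Lambda$ by
$\lambda(x)_i=x_0+ir/m$. A sequence in $P_r$ whose increments all lie
strictly between $0$ and $1$ belongs to $U_r$, since two half-integers
differ by an integer. This applies to the points of $\Lambda$, and to
$(1-t)x+t\lambda(x)$ for $x\in Y_r$ and $0<t\leq1$. Therefore
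\[
(x,t)\longmapsto\rho\bigl((1-t)x+t\lambda(x)\bigr),\qquad 0\leq t\leq1,
\]
is a homotopy from the identity of $Y_r$ to $\rho\circ\lambda$. In the
other direction, $\lambda\circ\rho|_\Lambda$ is a self-map of a line, so
the linear homotopy joins it to the identity. Both maps and both
homotopies are equivariant. Passing to the quotients, we obtain
\[
Y_r/N\Z\ \simeq\ \Lambda/N\Z\ \cong\ \R/N\Z\ \cong\ S^1.
\]
In particular $Y_r/N\Z$ is connected, and is thus a single component.
\end{proof}

\begin{rem}
The statement in \cite[Theorem 6.1]{CK} does not set $n=4$ apart. In
that case its word ``point'' has to be read up to homotopy, as in
\cite[Theorem 3.2]{CK}, since the components are cubes.
\end{rem}

Counting admissible pairs, we also recover the enumeration of components
given in \cite{CK}.

\begin{cor}
Let $n\notin\{2,4\}$. Then $\Hom(C_m,C_n)$ has $2n$ isolated points if
$n\mid m$, and none otherwise. The number of its components which are
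homotopy equivalent to $S^1$ is
\[
\gcd(n,2)\cdot\#\{r\in\Z : 0<r<m,\ 2r\equiv m \ (\mathrm{mod}\ n)\}.
\]
\end{cor}

\begin{rem}
The rounding does not depend on the source graph being a cycle. Take a
finite digraph with vertex set $V$ and at least one arc, and let
$P\subseteq\R^V$ be given by $x_u\leq x_v\leq x_u+1$ for all arcs
$(u,v)$. Define $Y$, $U$ and $\rho$ as before, with arcs in place of
consecutive pairs. The proof of Lemma~\ref{round} is unchanged, and $Y$
is the union of the lattice cubes contained in $P$. The universal covers
in \cite{FIKNS} are components of complexes of this form.

Any component $E$ of $Y$ can be contracted as follows. For each arc
$(u,v)$ choose a point of $E$, taking one with $x_u\notin\Z$ if
possible; such a point satisfies $0<x_v-x_u<1$. Let $z$ be the average
of the chosen points. For every arc, either $0<z_v-z_u<1$, or $x_u$ is
an integer throughout the connected set $E$ and hence is constantly
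$z_u$. So the segment from any $x\in E$ to $z$ lies in $U$. The path
$t\mapsto\rho((1-t)x+tz)$ starts in $E$ and therefore stays in $E$, and
these paths contract $E$ to $\rho(z)$.
\end{rem}

\section{The homotopy type of $\Hom(C_m,L_n)$}

Since $L_n$ is bipartite, $\Hom(C_m,L_n)$ is empty for odd $m$. The even
case is the second result of \cite{CK}, and follows from the same two
lemmas.

\begin{thm}[\v{C}uki\'c and Kozlov]
For even $m$, the complex $\Hom(C_m,L_n)$ has exactly two components,
and both are contractible.
\end{thm}

\begin{proof}
As $L_2=C_2$, Proposition~\ref{four} allows us to assume $n\geq3$. View
$L_n$ as an induced subgraph of $C_q$, for an even $q>\max\{m,n,4\}$.
The admissible pairs for $\Hom(C_m,C_q)$ are $(m/2,0)$ and $(m/2,1)$.
For $c\in\{0,1\}$, let $B_c$ be the convex set of sequences $x$ such
that each $x_i$ lies in the convex hull of
$\{k\in\Z\mid c+i-2k\in[n]\}$.

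For $x\in Y_{m/2}$, the point $\pi_c(x)$ belongs to $\Hom(C_m,L_n)$ if
and only if all the integers $c+i-2k$, with $i\in\Z$ and
$k\in\{\lfloor x_i\rfloor,\lceil x_i\rceil\}$, lie in $[n]+q\Z$. These
integers differ by $1$ for consecutive values of $i$, and $q>n$, so they
then lie in a single translate $[n]+jq$. This means that exactly one
point of the $\frac q2\Z$-orbit of $x$ lies in $B_c$. By
Lemma~\ref{coord}, $\Hom(C_m,L_n)$ is thus homeomorphic to the disjoint
union of the two compact spaces $Y_{m/2}\cap B_c$.

The sequence $z_i=(c+i-2)/2$ lies in $B_c$, because $1,2,3\in[n]$. Its
increments equal $\frac12$, so the segment from any
$x\in Y_{m/2}\cap B_c$ to $z$ lies in $U_{m/2}\cap B_c$. The functions
$f_\eps$ preserve intervals with integer endpoints, so $\rho$ maps
$U_{m/2}\cap B_c$ into $Y_{m/2}\cap B_c$. Hence the latter space
contains $\rho(z)$, and the homotopy $\rho((1-t)x+tz)$ contracts it to
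this point.
\end{proof}

\end{document}
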